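# The best constant in the weak type estimate for the absolute value mapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\||A|-|B|\|_{1,\infty}\le\frac{\pi}{2}\|A-B\|_1$ for bounded self-adjoint elements of any semifinite von Neumann algebra, and that $\pi/2$ is the best constant, already for matrices. It is also the exact weak type $(1,1)$ norm of the Schur multiplier $\operatorname{sgn}(j-k)$. For an arbitrary real Lipschitz function $f$ of Hilbert space operators we obtain the constant $2\sqrt2$, and we show that the singular values of $f(A)-f(B)$ are $o(1/k)$.

## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. For $Z\in\mathcal M$ put
$$n(t;Z)=\tau\big(1_{(t,\infty)}(|Z|)\big),\qquad \|Z\|_{1,\infty}=\sup_{t>0}t\,n(t;Z),\qquad \|Z\|_p=\tau(|Z|^p)^{1/p}.$$
For $B(H)$ with the usual trace, $\|Z\|_{1,\infty}=\sup_{k\ge1}k\,s_k(Z)$, where $s_k(Z)$ are the singular values. We write $\mathcal L_p$ and $\mathcal L_{1,\infty}$ for the corresponding ideals.

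### Previous results

Davies [9] showed that $A\mapsto|A|$ is Lipschitz in $\mathcal L_p$ for $1<p<\infty$, but not in $\mathcal L_1$. Caspers, Potapov, Sukochev and Zanin [7] proved the endpoint estimate
$$\||A|-|B|\|_{1,\infty}\le\Big(34+\frac{2560e}{\pi}\Big)\|A-B\|_1$$
for bounded self-adjoint $A,B$. This constant is about $2249$. They also gave a semifinite version, and showed that $s_k(|A|-|B|)=o(1/k)$ when $A$ and $B$ are compact. Their proof rests on Krein's weak type inequality for triangular truncation, which they quote from [13] with constant $4e/\pi$.

In [8] the same authors proved the conjecture of Nazarov and Peller [17]: for every Lipschitz $f$,
$$\|f(A)-f(B)\|_{1,\infty}\le c\,\|f'\|_\infty\|A-B\|_1,$$
with an unspecified absolute constant $c$. Tian [20] recently proved a weak type estimate for general Hörmander–Mikhlin–Schur multipliers.

Sharp constants are known in neighbouring problems. The weak type constant of the conjugate function of a real-valued function is $1.347\ldots$ (Davis [10]). For $1<p<\infty$, the optimal order in $p$ of the Lipschitz constants was found in [6]. Long [15] recently computed the exact $\mathcal L_p$ norm of the Schur multiplier
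$$(\mathcal SZ)_{jk}=\operatorname{sgn}(j-k)\,Z_{jk}.$$
To my knowledge, the best weak type constant was not known either for the absolute value or for $\mathcal S$.

### New results

**Theorem 1.** *Let $A,B\in\mathcal M$ be self-adjoint, with $\|A-B\|_1<\infty$. Then*
$$\||A|-|B|\|_{1,\infty}\le\frac\pi2\,\|A-B\|_1 .$$
*No smaller constant is valid for all pairs of Hermitian matrices.*

We deduce this from a sharp form of Krein's inequality.

**Theorem 2.** *Suppose $\tau(1)<\infty$. If $X,Y\in\mathcal M$ are self-adjoint and $X+iY$ has real spectrum, then*
$$\|Y\|_{1,\infty}\le\frac\pi2\,\|X\|_1 .$$
*The constant is best possible, even when $X+iY$ ranges over nilpotent matrices.*

A different and elementary argument strengthens the main theorem of [8] for Hilbert space operators.

**Theorem 3.** *Let $f:\mathbb R\to\mathbb R$ be Lipschitz. Let $A,B$ be bounded self-adjoint operators on a separable Hilbert space, with $A-B\in\mathcal L_1$. Then:*

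*(a) $\|f(A)-f(B)\|_{1,\infty}\le2\sqrt2\,\|f'\|_\infty\|A-B\|_1$;*

*(b) $k\,s_k(f(A)-f(B))\to0$ as $k\to\infty$.*

*The constant in (a) cannot be replaced by a number smaller than $2$.*

I do not determine the exact constant in Theorem 3(a).

## 2. The inequality of Theorem 2

Both sides are homogeneous in $\tau$, so we assume $\tau(1)=1$ in this section. We write $\mathbb C_+$ for the open upper half-plane, where $\log$ is taken with $\arg\in(0,\pi)$.

### 2.1. Preliminaries

The Fuglede–Kadison determinant $\Delta(T)=\exp\tau(\log|T|)$ is multiplicative [12]. By Brown's theorem [4], each $T\in\mathcal M$ has a probability measure $\mu_T$ on its spectrum $\sigma(T)$ such that
$$\log\Delta(z-T)=\int\log|z-\zeta|\,d\mu_T(\zeta),\qquad \tau(g(T))=\int g\,d\mu_T$$
for all $z\in\mathbb C$ and all $g$ holomorphic near $\sigma(T)$. For $n\times n$ matrices, $\Delta(T)=|\det T|^{1/n}$ and $\mu_T$ is the normalized counting measure of the eigenvalues. The matrix case suffices for Theorem 1 in $B(H)$.

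Let $P_s(x)=\operatorname{Im}s/(\pi|s-x|^2)$ be the Poisson kernel of $\mathbb C_+$, and let $d\gamma(t)=P_i(t)\,dt$ be the Cauchy distribution. Recall that
$$\int_{\mathbb R}\log|x+\zeta|\,P_s(x)\,dx=\log|s+\zeta|\qquad(\operatorname{Im}\zeta\ge0).\tag{1}$$
Put $\rho(\zeta)=\zeta$ if $\operatorname{Im}\zeta\ge0$, and $\rho(\zeta)=-\zeta$ otherwise. Since $\gamma$ is symmetric, (1) gives
$$\int\log|t+\zeta|\,d\gamma(t)=\log|i+\rho(\zeta)|\ \ge\ \log|i+\zeta|\qquad(\zeta\in\mathbb C).\tag{2}$$

For self-adjoint $X,Y\in\mathcal M$ define
$$F(s)=\int\tau\big(\log(s-Y+tX)\big)\,d\gamma(t)-\log s,\qquad s\in\mathbb C_+ .$$
The integrand is $O(1+\log(1+|t|))$, locally uniformly in $s$ and $X$. Hence $F$ is holomorphic, and $F(s)$ depends continuously on $X$ in operator norm. By bounded convergence,
$$\operatorname{Im}F(ir)\to0\qquad(r\to+\infty).\tag{3}$$

We bound the same expression in $F$ from below using $Y$, and from above using $X$.

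### 2.2. The lower bound

The following proposition needs no assumption on the spectrum of $X+iY$. Its proof splits the spectrum of an operator pencil along the real axis. Related devices appear in work on the BMV conjecture [14, 19].

**Proposition 4.** *For all self-adjoint $X,Y\in\mathcal M$ and $0<\varphi<\pi/2$,*
$$\operatorname{Im}F(e^{i\varphi})-\operatorname{Im}F(-e^{-i\varphi})\ \ge\ \Big(\frac\pi2-\varphi\Big)\,n(1;Y).$$

*Proof.* Invertible self-adjoint elements are norm dense among the self-adjoint elements of $\mathcal M$. So we may assume that $X$ is invertible.

*Step 1: a function of two variables.* For $s\in\mathbb C_+$ let $T_s=X^{-1}(s-Y)$. For real $t$, the operator $T_s+t=X^{-1}(s-Y+tX)$ is invertible. Thus $\sigma(T_s)\subset\mathbb C\setminus\mathbb R$, where $\rho$ is holomorphic and takes values in $\mathbb C_+$. For $\operatorname{Im}\beta\ge0$ define
$$L(\beta,s)=\log\Delta(X)+\int\log(\beta+\rho(\zeta))\,d\mu_{T_s}(\zeta).$$
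The integral equals
$$\frac1{2\pi i}\oint\log(\beta+\rho(\zeta))\,\tau\big((\zeta-T_s)^{-1}\big)\,d\zeta,$$
over a cycle in $\mathbb C\setminus\mathbb R$ around $\sigma(T_s)$. The cycle can be kept fixed locally in $s$. Hence $L$ is holomorphic on $\mathbb C_+\times\mathbb C_+$, and $L(0,\cdot)$ is holomorphic on $\mathbb C_+$.

We claim that
$$L(0,s)=\tau(\log(s-Y)),\qquad L(i,s)=F(s)+\log s.\tag{4}$$
The real parts agree. Indeed, $\operatorname{Re}L(0,s)=\log\Delta(X)+\log\Delta(T_s)=\log\Delta(s-Y)$, and by (2),
$$\operatorname{Re}L(i,s)=\log\Delta(X)+\int\log\Delta(T_s+t)\,d\gamma(t)=\int\log\Delta(s-Y+tX)\,d\gamma(t).$$
So in each identity of (4) the two sides differ by an imaginary constant.

As $r\to+\infty$, we have $T_{ir}/r\to iX^{-1}$ in norm, and $\sigma(iX^{-1})$ is a compact subset of $i\mathbb R\setminus\{0\}$. Therefore, for fixed $\beta$, $\arg(\beta+\rho(\zeta))\to\pi/2$ uniformly for $\zeta\in\sigma(T_{ir})$. Thus $\operatorname{Im}L(\beta,ir)\to\pi/2$. The imaginary parts of both right-hand sides in (4) have the same limit, the second by (3). This proves (4).

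Put $h=\operatorname{Im}L$, so that $0<h<\pi$. For $\beta,w\in\mathbb C_+$, the number $\arg(\beta+w)$ lies between $\arg\beta$ and $\arg w$. In particular,
$$\arg w-(\pi-\arg\beta)\le\arg(\beta+w)\le\arg w+\arg\beta .$$
Taking $w=\rho(\zeta)$ and integrating gives
$$h(0,s)-(\pi-\arg\beta)\ \le\ h(\beta,s)\ \le\ h(0,s)+\arg\beta .\tag{5}$$

*Step 2: restriction to a curve.* The map
$$\beta(s)=\frac{s-s^{-1}}{2\sin\varphi}$$
sends $\mathbb C_+$ into $\mathbb C_+$, and $\beta(e^{i\varphi})=\beta(-e^{-i\varphi})=i$. Hence $u(s)=h(\beta(s),s)$ is harmonic on $\mathbb C_+$, with $0<u<\pi$.

Let $k_+=\tau(1_{(1,\infty)}(Y))$ and $k_-=\tau(1_{(-\infty,-1)}(Y))$. By (4), $h(0,s)=\tau(\arg(s-Y))$.

If $s\to x\in(0,1)$, then $\beta(s)$ tends to a negative number, so $\arg\beta(s)\to\pi$. Also $\arg(s-y)\to\pi$ for every $y>1$. The left inequality in (5) gives
$$\liminf_{s\to x}u(s)\ge\pi k_+\qquad(0<x<1).\tag{6}$$
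If $s\to x\in(-1,0)$, then $\arg\beta(s)\to0$, and $\arg(s-y)\to0$ for every $y<-1$. The right inequality in (5) gives
$$\limsup_{s\to x}u(s)\le\pi(1-k_-)\qquad(-1<x<0).\tag{7}$$

*Step 3: the maximum principle.* On the open first quadrant consider the bounded harmonic function
$$D(s)=u(s)+\big(\pi-u(-\bar s)\big)-2\arg s .$$
It vanishes on the positive imaginary axis. Its lower boundary limits are nonnegative on $(1,\infty)$. By (6) and (7), they are at least $\pi(k_++k_-)=\pi\,n(1;Y)$ on $(0,1)$.

The function $\arg(1-s^{-2})$ is also bounded and harmonic in the quadrant. Its boundary values are $\pi$ on $(0,1)$, and $0$ on $(1,\infty)$ and on the imaginary axis. The maximum principle for bounded harmonic functions allows the exceptional boundary points $0,1,\infty$, and gives
$$D(s)\ge n(1;Y)\,\arg(1-s^{-2}).$$
Take $s=e^{i\varphi}$. Then $\arg(1-s^{-2})=\pi/2-\varphi$. By (4),
$$u(e^{i\varphi})=\operatorname{Im}F(e^{i\varphi})+\varphi,\qquad u(-e^{-i\varphi})=\operatorname{Im}F(-e^{-i\varphi})+\pi-\varphi .$$
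Hence $D(e^{i\varphi})=\operatorname{Im}F(e^{i\varphi})-\operatorname{Im}F(-e^{-i\varphi})$. ∎

### 2.3. The upper bound

The spectral hypothesis enters through a lower bound for a determinant on the real axis, as in the classical arguments of Krein and Matsaev (see [13, 16]).

**Proposition 5.** *If $X+iY$ has real spectrum, there is a function $v\ge0$ on $\mathbb R$ such that*
$$F(s)=\frac i\pi\int_{\mathbb R}\frac{v(x)}{s-x}\,dx,\qquad\int_{\mathbb R}v(x)\,dx=\pi\|X\|_1 .$$

*Proof.* For real $x\ne0$ put
$$v(x)=\int\log\Delta(x-Y+tX)\,d\gamma(t)-\log|x| .$$
The logarithms below have integrable positive parts, which justifies changing the order of integration.

The operator $C=x+i(X+iY)$ has spectrum in $x+i\mathbb R$. So it is invertible, and Brown's formula gives $\Delta(C)\ge|x|$. With $K=C^{-1}X$ we have $x-Y+tX=C(1+(t-i)K)$. Therefore
$$v(x)\ge\iint\log|1+(t-i)\zeta|\,d\gamma(t)\,d\mu_K(\zeta)\ge0 .$$
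The last inequality holds because, by (2), the inner integral is at least the value of its integrand at $t=i$.

Applying (1) to the spectral distribution of $Y-tX$ gives
$$\operatorname{Re}F(s)=\int_{\mathbb R}P_s(x)v(x)\,dx .\tag{8}$$
By monotone convergence, $r\operatorname{Re}F(ir)\to\pi^{-1}\int v$ as $r\to\infty$. On the other hand, substituting $t=rw$ in the definition of $F$ gives
$$r\operatorname{Re}F(ir)=\frac1{2\pi}\int_{\mathbb R}\frac{\tau\big(\log(1+(Y/r-wX)^2)\big)}{w^2+r^{-2}}\,dw .$$
Let $c=\|X\|^2+\|Y\|^2$. Then $\|Y/r-wX\|^2\le c(w^2+r^{-2})$. Since $q\mapsto q^{-1}\log(1+cq)$ is nonincreasing, the integrand is dominated by the integrable function $w^{-2}\log(1+cw^2)$. Hence the limit equals
$$\frac1{2\pi}\int_{\mathbb R}\frac{\tau(\log(1+w^2X^2))}{w^2}\,dw=\tau(|X|).$$
Thus $\int v=\pi\|X\|_1$.

By (8), the two sides of the asserted formula for $F$ have the same real part. By (3), the remaining imaginary constant is zero. ∎

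### 2.4. Conclusion

Propositions 4 and 5 give, for $0<\varphi<\pi/2$,
$$\Big(\frac\pi2-\varphi\Big)n(1;Y)\le\frac1\pi\int_{\mathbb R}Q(\varphi,x)v(x)\,dx,\tag{9}$$
where
$$Q(\varphi,x)=\operatorname{Re}\Big(\frac1{e^{i\varphi}-x}+\frac1{e^{i\varphi}+x}\Big)=\frac{2(1-x^2)\cos\varphi}{|e^{2i\varphi}-x^2|^2}.$$
Since $Q\le0$ for $|x|\ge1$, inequality (9) remains true with the integral restricted to $(-1,1)$. On that interval $Q\ge0$, and
$$Q(\varphi,x)=2\sum_{m\ge0}x^{2m}\cos((2m+1)\varphi),\qquad\text{so}\qquad\int_0^{\pi/2}Q(\varphi,x)\cos\varphi\,d\varphi=\frac\pi2 .$$
Also $\int_0^{\pi/2}(\frac\pi2-\varphi)\cos\varphi\,d\varphi=1$. Multiplying by $\cos\varphi$ and integrating, we obtain
$$n(1;Y)\le\frac12\int_{-1}^1v(x)\,dx\le\frac\pi2\|X\|_1 .$$
Applying this to $X/t$ and $Y/t$ proves the inequality of Theorem 2. ∎

## 3. The inequality of Theorem 1

The next lemma reduces Theorem 1 to Theorem 2 with no loss in the constant.

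**Lemma 6.** *Let $A,B$ be bounded and self-adjoint, and put*
$$X=\begin{pmatrix}0&A-B\\A-B&0\end{pmatrix},\qquad Y=\begin{pmatrix}0&-i(|A|-|B|)\\ i(|A|-|B|)&0\end{pmatrix}.$$
*Then $X+iY$ has real spectrum.*

*Proof.* Write $A=A_+-A_-$ and $B=B_+-B_-$ for the decompositions into positive and negative parts. Set
$$a=A_+-B_+,\qquad b=A_--B_-,\qquad P=A_++B_+,\qquad N=A_-+B_- .$$
Then $A-B=a-b$ and $|A|-|B|=a+b$. Since $A_+A_-=B_+B_-=0$,
$$ab=-A_+B_--B_+A_-=-PN,$$
and taking adjoints gives $ba=-NP$. Thus
$$X+iY=2\begin{pmatrix}0&a\\-b&0\end{pmatrix},\qquad(X+iY)^2=4\begin{pmatrix}PN&0\\0&NP\end{pmatrix}.$$
Apart from $0$, the spectra of $PN$ and $NP$ coincide with that of $P^{1/2}NP^{1/2}\ge0$. So $(X+iY)^2$ has spectrum in $[0,\infty)$. ∎

Suppose first that $\tau(1)<\infty$. In $M_2(\mathcal M)$, with trace $\operatorname{Tr}\otimes\tau$, the operators of Lemma 6 satisfy
$$\|X\|_1=2\|A-B\|_1,\qquad n(t;Y)=2\,n(t;|A|-|B|).$$
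Theorem 2 now gives the inequality of Theorem 1.

In general, take a net of projections $p_\alpha\uparrow1$ of finite trace. Put
$$Z_\alpha=|p_\alpha Ap_\alpha|-|p_\alpha Bp_\alpha|,\qquad Z=|A|-|B|.$$
The finite case, applied in $p_\alpha\mathcal Mp_\alpha$, gives $n(t;Z_\alpha)\le\frac{\pi}{2t}\|A-B\|_1$.

Continuous functional calculus is strongly continuous on bounded sets of self-adjoint operators. Hence $Z_\alpha\to Z$ strongly, and $g(Z_\alpha)\to g(Z)$ strongly for every continuous $g$. By lower semicontinuity of the normal trace,
$$\tau(g(Z))\le\liminf_\alpha\tau(g(Z_\alpha))\qquad(g\ge0\text{ continuous}).\tag{10}$$
Letting $g$ increase to $1_{\{|x|>t\}}$ gives $n(t;Z)\le\frac{\pi}{2t}\|A-B\|_1$. ∎

## 4. Sharpness

### 4.1. Sharpness in Theorem 2

Let $U$ be the cyclic shift on $\mathbb C^n$, $n\ge3$. Let $J$ be the nilpotent shift obtained by deleting its corner entry. Put
$$M_0=\begin{pmatrix}U&U+U^*\\0&U^*\end{pmatrix}=X_0+iY_0,\qquad M=\begin{pmatrix}J&U+U^*\\0&J^*\end{pmatrix}=X+iY,$$
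with $X_0,Y_0,X,Y$ Hermitian. The matrix $M$ is nilpotent, since it is block triangular with nilpotent diagonal blocks.

Diagonalizing $U$ splits $X_0$ and $Y_0$ into the $2\times2$ blocks
$$\cos\theta\begin{pmatrix}1&1\\1&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\sin\theta&-i\cos\theta\\ i\cos\theta&-\sin\theta\end{pmatrix},\qquad\theta=\frac{2\pi j}n,\quad 0\le j<n.$$
Therefore $Y_0^2=1$, and
$$\|X_0\|_1=2\sum_{j=0}^{n-1}\Big|\cos\frac{2\pi j}n\Big|=\frac{4n}\pi+O(1).$$

The difference $M-M_0$ has rank $2$ and trace norm $2$. Hence $\|X\|_1\le\|X_0\|_1+2$ and $\operatorname{rank}(Y-Y_0)\le4$. The rank bound gives $s_{2n-4}(Y)\ge s_{2n}(Y_0)=1$. Consequently
$$\frac{\|Y\|_{1,\infty}}{\|X\|_1}\ge\frac{2n-4}{4n/\pi+O(1)}\longrightarrow\frac\pi2 .\tag{11}$$
This completes the proof of Theorem 2. ∎

### 4.2. Sharpness in Theorem 1

Let $X,Y$ be Hermitian matrices such that $X+iY$ has real spectrum. In a suitable orthonormal basis, $X+iY$ is upper triangular with real diagonal. Comparing entries in that basis gives
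$$Y=i\,\mathcal SX .\tag{12}$$

For a matrix or operator $Z$, write $\widehat Z=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix}$. Its singular values are those of $Z$, each repeated twice. The next construction goes back to Davies [9].

**Lemma 7.** *For every $Z\in M_n$ there are Hermitian $A_m,B_m\in M_{2n}$ such that $A_m-B_m=\widehat Z$ and $|A_m|-|B_m|\to\widehat{\mathcal SZ}$.*

*Proof.* Let $R>1$, $D=\operatorname{diag}(R,R^2,\dots,R^n)$ and $E=D\oplus(-D)$. The absolute value is smooth near $\sigma(E)$. So its derivative at $E$ is Schur multiplication by its matrix of divided differences. As $r\to+\infty$, this gives
$$|rE+\widehat Z|-|rE|=r\big(|E+r^{-1}\widehat Z|-|E|\big)\to\widehat{W_R},\qquad(W_R)_{jk}=\frac{R^j-R^k}{R^j+R^k}Z_{jk}.$$
Finally, $W_R\to\mathcal SZ$ as $R\to\infty$. ∎

Apply Lemma 7 to the matrix $X$ of §4.1, written in a basis where (12) holds. Then
$$\frac{\||A_m|-|B_m|\|_{1,\infty}}{\|A_m-B_m\|_1}\longrightarrow\frac{\|Y\|_{1,\infty}}{\|X\|_1}.$$
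Together with (11), this completes the proof of Theorem 1. ∎

**Corollary 8.** *(i) The norm of $\mathcal S:\mathcal L_1\to\mathcal L_{1,\infty}$ is $\pi/2$.*

*(ii) For $1<p<\infty$, the best constant $c_p$ in Davies' inequality $\||A|-|B|\|_p\le c_p\|A-B\|_p$, for bounded self-adjoint Hilbert space operators, equals the norm of $\mathcal S$ on $\mathcal L_p$.*

*Proof.* By approximation, both norms of $\mathcal S$ may be computed on finite matrices. In (i), the upper bound follows from Lemma 7 and Theorem 1, and the lower bound from (11) and (12).

In (ii), Lemma 7 gives $\|\mathcal S\|_{p\to p}\le c_p$. Lemma 6 and (12) give Davies' inequality for matrices with constant $\|\mathcal S\|_{p\to p}$. It extends to operators by (10) with $g(x)=|x|^p$. ∎

Long's preprint [15] shows that $\|\mathcal S\|_{p\to p}=\cot\frac{\pi}{2p^*}$, where $p^*=\max\{p,\frac p{p-1}\}$. With that result, (ii) gives $c_p=\cot\frac\pi{2p^*}$. Nothing else in this paper depends on [15].

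## 5. General Lipschitz functions

We use the following standard facts on double operator integrals [2]. Left multiplication by $A$ and right multiplication by $B$ are commuting self-adjoint operators on the Hilbert space $\mathcal L_2$. A bounded Borel symbol $m(x,y)$ therefore defines an operator on $\mathcal L_2$ of norm at most $\sup|m|$.

Let $T_f^{A,B}$ be the operator whose symbol is $\frac{f(x)-f(y)}{x-y}$ for $x\ne y$ and $0$ for $x=y$. The Birman–Solomyak formula states that
$$f(A)-f(B)=T_f^{A,B}(A-B)\qquad(A-B\in\mathcal L_2).\tag{13}$$
In particular, $\|f(A)-f(B)\|_2\le\|f'\|_\infty\|A-B\|_2$.

### 5.1. A decomposition

The next lemma is an operator version of F. Riesz's rising sun lemma. It is modelled on the obstacle decompositions of Brézis–Strauss [3] and Ouyang–Spector–Stockdale [18]; see also [1]. Here the role of the generator is played by the derivation $\delta u=i[A,u]$.

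**Lemma 9.** *Let $A$ be bounded and self-adjoint, let $X=X^*\in\mathcal L_1$, and let $\lambda,\varepsilon>0$. There are self-adjoint $g,u\in\mathcal L_2$ such that*
$$X=g+(\varepsilon+\delta)u,\qquad\|g\|_2^2\le\lambda\|X\|_1,\qquad\operatorname{rank}u\le\|X\|_1/\lambda .$$

*Proof.* On $\mathcal L_2$, the operator $\delta$ is bounded and skew-adjoint, and it commutes with taking adjoints. So $R=(\varepsilon+\delta)^{-1}$ preserves self-adjointness, and
$$\|1-\varepsilon R\|=\|\delta R\|\le\frac{\|\delta\|}{\sqrt{\varepsilon^2+\|\delta\|^2}}<1 .$$
Let $\kappa(x)=\max\{-\lambda,\min\{x,\lambda\}\}$, which is $1$-Lipschitz. By (13), the map
$$g\mapsto\kappa\big(g+\varepsilon R(X-g)\big)$$
is a strict contraction of the self-adjoint part of $\mathcal L_2$. Let $g$ be its fixed point, and put $u=R(X-g)$ and $w=g+\varepsilon u$. Then
$$X=g+(\varepsilon+\delta)u=w+\delta u,\qquad g=\kappa(w),\qquad\varepsilon u=w-\kappa(w).$$

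For $\eta>0$, the finite rank contraction $e=\operatorname{sgn}(w)1_{(\eta,\infty)}(|w|)$ commutes with $u$. Hence $\operatorname{Tr}(e\,\delta u)=0$, and so $\operatorname{Tr}(ew)=\operatorname{Tr}(eX)\le\|X\|_1$. Letting $\eta\to0$ gives $\|w\|_1\le\|X\|_1$.

Finally, $\|g\|_2^2\le\lambda\|w\|_1$ and $\operatorname{rank}u=n(\lambda;w)\le\|w\|_1/\lambda$. ∎

### 5.2. Proof of Theorem 3(a)

By (13), it suffices to prove that for all bounded self-adjoint $A,B$ and all $V\in\mathcal L_1$,
$$\|T_f^{A,B}V\|_{1,\infty}\le2\sqrt2\,\|f'\|_\infty\|V\|_1 .\tag{14}$$
Replacing $(A,B,V)$ by $(A\oplus B,A\oplus B,\widehat V)$ doubles both sides. So we may assume that $A=B$, $V=V^*$ and $\|f'\|_\infty=1$.

Let $T_\varepsilon$ be the operator with symbol
$$\frac{i(f(x)-f(y))}{\varepsilon+i(x-y)} .$$
It is a contraction on $\mathcal L_2$, and $T_\varepsilon(\varepsilon+\delta)u=i[f(A),u]$. Decomposing $V$ by Lemma 9, we get
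$$T_\varepsilon V=T_\varepsilon g+i[f(A),u].$$
As in [17], this is a Hilbert–Schmidt operator plus a finite rank operator. Therefore
$$n(t;T_\varepsilon V)\le\frac{\|g\|_2^2}{t^2}+2\operatorname{rank}u\le\Big(\frac\lambda{t^2}+\frac2\lambda\Big)\|V\|_1 .$$
The choice $\lambda=\sqrt2\,t$ gives $\|T_\varepsilon V\|_{1,\infty}\le2\sqrt2\|V\|_1$.

As $\varepsilon\to0$, dominated convergence gives $T_\varepsilon V\to T_f^{A,A}V$ in $\mathcal L_2$. The singular values therefore converge, and (14) follows. ∎

### 5.3. Proof of Theorem 3(b)

The set $\mathcal I=\{Z:k\,s_k(Z)\to0\}$ is a closed linear subspace of $\mathcal L_{1,\infty}$ containing the finite rank operators.

Suppose first that $A$ and $B$ have no singular continuous spectrum. We show that $T_f^{A,B}V\in\mathcal I$ for every $V\in\mathcal L_1$. By (14), it is enough to treat $V=\langle\cdot,\eta\rangle\xi$. We may further assume that $\xi$ is either an eigenvector or an absolutely continuous vector of $A$, and likewise for $\eta$ and $B$. If either is an eigenvector, then $T_f^{A,B}V$ has rank at most one.

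Suppose both are absolutely continuous. By Whitney's approximation theorem [11, §6.6], there are $f_m\in C^1(\mathbb R)$ such that the complement of $K_m=\{f=f_m\}$ has Lebesgue measure less than $1/m$. Put $V_m=1_{K_m}(A)V1_{K_m}(B)$. Then
$$\|V_m-V\|_1\to0,\qquad T_f^{A,B}V_m=T_{f_m}^{A,B}V_m .$$
The diagonal $x=y$ is null for the spectral measure of $V_m$. So for a polynomial $q$, the operator $T_q^{A,B}V_m$ is a finite linear combination of operators $A^jV_mB^k$, and has finite rank.

Approximate $f_m$ by polynomials in the $C^1$ norm on a compact interval containing both spectra. By (14), $T_{f_m}^{A,B}V_m\in\mathcal I$. Letting $m\to\infty$ gives $T_f^{A,B}V\in\mathcal I$.

For general $A,B$ we use a theorem of Carey and Pincus [5]: a bounded self-adjoint operator with purely singular spectrum on a separable Hilbert space can be made diagonal by a self-adjoint perturbation of arbitrarily small trace norm. Applied to the singular parts of $A$ and $B$, it gives $A',B'$ without singular continuous spectrum and with $\|A-A'\|_1,\|B-B'\|_1<\varepsilon$.

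By the first case and (13), $f(A')-f(B')\in\mathcal I$. By part (a), this operator differs from $f(A)-f(B)$ by $O(\varepsilon)$ in $\mathcal L_{1,\infty}$. Hence $f(A)-f(B)\in\mathcal I$. ∎

### 5.4. The lower bound 2

Fix $0<\eta<1/2$. Choose a piecewise linear $1$-Lipschitz function $f$ with $f(j)=-(1-\eta)j$ and $f'=1$ near $j$, for $j=1,2,3,4$. Let $B=\operatorname{diag}(1,2,3,4)$, and let $V$ be the $4\times4$ matrix of ones, so that $\|V\|_1=4$. Then
$$\lim_{t\to0}\frac{f(B+tV)-f(B)}t=(2-\eta)I-(1-\eta)V .$$
The singular values of this matrix are $2-\eta$, three times, and $2-3\eta$. So any constant valid in Theorem 3(a) is at least $2-3\eta$. Letting $\eta\to0$ completes the proof of Theorem 3. ∎
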